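\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ones}{\mathbf{1}}
\newcommand{\tp}{^{\top}}
\newcommand{\eps}{\varepsilon}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\Om}{\Omega_{\delta}}

\begin{document}

\title[A short proof of the Laplacian reformulation]{A Short Proof of the Laplacian Reformulation of $\ell_1$-Norm Minimization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bonifaci showed that basis pursuit has the same value as a differentiable problem on the positive orthant, called dissipation minimization. We give a proof in which both directions come from one application of the inequality $2|t|\le 1+t^2$. It uses no variational principle, no duality and no nondegeneracy assumption, and it converts feasible points in both directions. The identity behind the proof also replaces the Hessian and eigenvalue estimates in the analysis of Bonifaci's two gradient schemes, and it shows that both schemes tolerate longer steps.
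\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let $A\in\R^{n\times m}$ have rank $n$ and let $b\in\R^n$. The \emph{basis pursuit} problem, a basic tool of sparse recovery, is
\begin{equation}
\text{minimize } \|s\|_1 \quad \text{subject to } As=b,\ s\in\R^m. \tag{BP}
\end{equation}
The main theorem of Bonifaci \cite[Section 3]{Bonifaci} says that (BP) has the same value as the \emph{dissipation minimization} problem
\begin{equation}
\text{minimize } \tfrac12\ones\tp x+\tfrac12 b\tp(AXA\tp)^{-1}b \quad \text{subject to } x\in\R^m_{>0}, \tag{DM}
\end{equation}
where $X=\mathrm{diag}(x)$. From this reformulation he derives two algorithms of iteratively reweighted least squares (IRLS) type and bounds their iteration complexity.

This note gives a simpler proof of the equivalence. The earlier proofs discussed below all identify $b\tp(AXA\tp)^{-1}b$ as the minimum of a weighted least squares problem, which is Thomson's principle. They then use this minimality to bound (DM) by (BP). We observe that this step can be dropped: the elementary inequality that bounds (BP) by (DM) implies its own converse. What is left is one line of linear algebra and one scalar inequality.

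We also reprove the two complexity theorems of \cite{Bonifaci}, for the same schemes and step sizes and with constants that are no worse. The original analysis uses the convexity of the matrix fractional function, differentiates a matrix inverse twice, and bounds the Hessian through the transfer matrix and Ostrowski's theorem. Here two sums of squares and the Cauchy--Schwarz inequality do that work. Each of the two theorems needs a small correction concerning its starting point (Remarks \ref{rem:pgs} and \ref{rem:ags}). Table \ref{tab} lists the bounds.

Section \ref{sec:dm} contains the definitions and the identity used throughout. Section \ref{sec:equiv} proves the main theorem. Section \ref{sec:algo}, which is not needed for that proof, treats the algorithms.

\emph{Related literature.}
Bonifaci gives two proofs of the equivalence. The first combines Thomson's principle with a perturbation lemma. It assumes that some solution of $As=b$ has no zero entry, which is arranged by duplicating columns. The second is the shortest earlier proof that we know. It starts from the formula $\|s\|_1=\inf_{x>0}\frac12\sum_j(s_j^2/x_j+x_j)$ (see \cite{Bach}), exchanges the two infima, and evaluates the inner one by Thomson's principle. Bonifaci keeps the first proof in order to convert feasible points. Poon and Peyr\'e \cite{PP} use the same variational formula for more general regularizers. The independent proof of Facca, Cardin and Putti \cite{FCP} rests on a duality lemma for the energy and on Young's inequality. Our proof needs neither Thomson's principle nor the variational formula, and it introduces no auxiliary optimization problem.

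The statement has older relatives. After optimizing the scale of $x$, it becomes the formula for the optimal variance in Elfving's theorem on experimental design \cite{Elfving}. Richt\'arik \cite{Richtarik} relates basis pursuit to smooth minimization over the simplex and to truss design.

The individual ingredients of our proof are known. Its first inequality is the Young inequality step of \cite{FCP}. Lemma \ref{lem:id} is standard, and the resulting bound on the energy appears in convergence proofs for Physarum dynamics, for example in \cite[Section 3]{KKM}. Weight vectors that dominate a solution are used by Straszak and Vishnoi \cite{SV}. What we have not seen before is the deduction of one direction of the theorem from the other.

In Section \ref{sec:algo}, the telescoping arguments are due to Bauschke, Bolte and Teboulle \cite{BBT}, to Lu, Freund and Nesterov \cite{LFN}, and to Nesterov \cite{Nesterov}. They are quoted in \cite{Bonifaci}; we write them out to keep the note self-contained. Lemma \ref{lem:model} is a form of the Dirichlet and Thomson principles. Ene and Vladu \cite{EV} use energy estimates of this kind for a different IRLS method, whose dependence on $m$ is much better than any in Table \ref{tab}.

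\emph{Notation.}
Absolute values, maxima and inequalities of vectors are taken entrywise, and $\ones$ is the all-ones vector. A \emph{solution} is a vector $s$ with $As=b$. We fix an optimal solution $s^*$ of (BP) and put $\opt=\|s^*\|_1$. The value of (DM) is understood as an infimum.

\begin{table}[ht]
\centering
\begin{tabular}{l|l|l|l}
\textbf{Scheme} & \textbf{Ref.~\cite{Bonifaci}} & \textbf{Here, same steps} & \textbf{Here, longer steps}\\
\hline
Primal & $96\,m^2\eps^{-3}\ln(m/\eps)$ & $96\,m^2\eps^{-3}\ln(m/\eps)$ & $144\,m^{3/2}\eps^{-2}\ln(m/\eps)$\\
Accelerated & $24\,m^2\eps^{-2}$ & $6\,m^{7/4}\eps^{-2}$ & $12\,m^{3/2}\eps^{-3/2}$
\end{tabular}
\medskip
\caption{Iterations sufficient for relative error $\eps$}
\label{tab}
\end{table}

\section{The dissipation potential}
\label{sec:dm}

For $x>0$ the matrix $L(x)=AXA\tp$ is positive definite, because $A$ has rank $n$. We keep the terminology of \cite{Bonifaci}.

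\begin{definition}
For $x>0$, the \emph{energy}, the \emph{voltage vector} and the \emph{induced solution} are
\[
E(x)=b\tp L(x)^{-1}b,\qquad d(x)=A\tp L(x)^{-1}b,\qquad q(x)=Xd(x).
\]
The \emph{dissipation potential} is $f(x)=\ones\tp x+E(x)$, so the objective of (DM) is $f/2$.
\end{definition}

\begin{lemma}
\label{lem:id}
The vector $q(x)$ is a solution, and $E(x)=s\tp d(x)$ for every solution $s$. In particular, $E(x)=\sum_j x_jd_j(x)^2$.
\end{lemma}

\begin{proof}
We have $Aq=LL^{-1}b=b$ and $s\tp d=(As)\tp L^{-1}b=E$. For the last claim take $s=q$.
\end{proof}

\section{Equivalence of the two problems}
\label{sec:equiv}

We now prove the main theorem, together with the conversions between feasible points.

\begin{theorem}
\label{thm:equiv}
The problems \textup{(BP)} and \textup{(DM)} have the same value. More precisely, let $x>0$.
\begin{enumerate}
\item[(i)] The solution $q(x)$ satisfies $\|q(x)\|_1\le f(x)/2$.
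\item[(ii)] If $x\ge|s|$ for some solution $s$, then $f(x)/2\le\ones\tp x$.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $d=d(x)$. Since $2|d_j|\le1+d_j^2$, Lemma \ref{lem:id} gives
\begin{equation}
\label{eq:key}
2\sum_j x_j|d_j|\le\ones\tp x+E(x),
\end{equation}
which is (i). If $x\ge|s|$, the left side of \eqref{eq:key} is at least $2s\tp d=2E(x)$. Hence $E(x)\le\ones\tp x$, which is (ii).

By (i), the value of (DM) is at least $\opt$. By (ii) with $x=|s^*|+t\ones$, it is at most $\opt+mt$ for every $t>0$.
\end{proof}

\begin{remark}
Two companion results of \cite{Bonifaci} follow at once. First, extend $f$ to the boundary of the orthant by taking lower limits. The last paragraph of the proof shows that the extension attains its minimum at $|s^*|$. Second, if $b\ne0$, then $E(x)=(s^*)\tp d(x)$ gives $\opt\ge E(x)/\|d(x)\|_\infty$. This is the suboptimality certificate that is derived there by linear programming duality.
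\end{remark}

\section{The two gradient schemes}
\label{sec:algo}

In this section we recover the complexity theorems of \cite[Section 5]{Bonifaci}. Let $0<\eps\le1$, and exclude the trivial cases by assuming $b\neq0$ and $m\ge2$. A point $x$ has \emph{relative error at most $\eps$} if $f(x)\le2(1+\eps)\opt$. By Theorem \ref{thm:equiv}(i), its induced solution then has $\ell_1$-norm at most $(1+\eps)\opt$.

\subsection{Estimates common to both schemes}

Let $u=q(\ones)=d(\ones)$ be the least squares solution. Lemma \ref{lem:id} gives $(s^*)\tp u=u\tp u$, so $\|u\|_2^2+\|s^*-u\|_2^2=\|s^*\|_2^2\le\opt^2$. Hence
\begin{equation}
\label{eq:u}
\max\{\|u\|_2,\|s^*-u\|_2\}\le\opt\le\|u\|_1\le\sqrt m\,\|u\|_2 .
\end{equation}
As in \cite{Bonifaci}, the schemes run on
\[
\Om=\{x:x\ge\delta\ones\},\qquad \delta=\frac{\eps\|u\|_2}{2m}.
\]
For $x\in\Om$, Lemma \ref{lem:id} gives $\delta\|d\|_2^2\le E(x)=u\tp d\le\|u\|_2\|d\|_2$, and therefore
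\begin{equation}
\label{eq:d}
d_j(x)^2\le E(x)/\delta\qquad\text{and}\qquad d_j(x)^2\le4m^2/\eps^2 .
\end{equation}
We compare the iterates with the point $w=\max\{\delta\ones,|s^*|\}\in\Om$. By Theorem \ref{thm:equiv}(ii) and \eqref{eq:u},
\begin{equation}
\label{eq:w}
f(w)\le2\,\ones\tp w\le(2+\eps)\opt .
\end{equation}
It is thus enough to reach a point $x$ with $f(x)-f(w)\le\eps\,\opt$.

Put $g_j(x)=1-d_j(x)^2$ and $\ell_x(y)=f(x)+g(x)\tp(y-x)$. The next lemma shows at once that $g$ is the gradient of $f$, that $f$ is convex, and how smooth $f$ is.

\begin{lemma}
\label{lem:model}
For all $x,y>0$,
\[
0\le f(y)-\ell_x(y)\le\sum_j d_j(x)^2\,\frac{(y_j-x_j)^2}{y_j}.
\]
\end{lemma}

\begin{proof}
Write $d=d(x)$ and $d'=d(y)$. By Lemma \ref{lem:id},
\[
E(x)=\sum_jx_jd_j^2=\sum_jy_jd'_jd_j,\qquad E(y)=\sum_jy_j(d'_j)^2=\sum_jx_jd_jd'_j .
\]
Consequently
\[
f(y)-\ell_x(y)=E(y)-2E(x)+\sum_jy_jd_j^2=\sum_jy_j(d'_j-d_j)^2\ge0 .
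\]
The claimed upper bound exceeds this quantity by
\[
\sum_j\frac{x_j^2d_j^2}{y_j}-E(y)=\sum_j\frac{(x_jd_j-y_jd'_j)^2}{y_j}\ge0. \qedhere
\]
\end{proof}

\subsection{The primal scheme}

Given $x^0\in\Om$ and $\beta>0$, the primal gradient scheme is the multiplicative update
\[
x_j^{k+1}=\max\{\delta,\ x_j^k\exp(-g_j(x^k)/\beta)\},\qquad j=1,\dots,m.
\]

\begin{theorem}
\label{thm:pgs}
Let $\beta=8m^2/\eps^2$, and let $x^0\in\Om$ satisfy $\ones\tp x^0\le(m/\eps)^{2/\eps}\,\opt$. Then $x^k$ has relative error at most $\eps$ for every $k\ge96\,m^2\eps^{-3}\ln(m/\eps)$.
\end{theorem}

\begin{proof}
Put $\Lambda=\ln(m/\eps)\ge\ln2$. We prove the conclusion for $k\ge12\beta\Lambda/\eps$. About $\beta$ we use only that $\beta\ge4$ and that $2d_j^2\le\beta$ at every iterate, which holds by \eqref{eq:d}.

\emph{One step.} Let $y$ be the successor of an iterate $x$, write $d=d(x)$ and $t_j=\ln(y_j/x_j)$, and let $z\in\Om$. The number $g_j(x)+\beta t_j$ is nonnegative, and it vanishes unless $y_j=\delta\le z_j$. Hence
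\[
g_j(x)(y_j-z_j)\le\beta t_j(z_j-y_j).
\]
Moreover,
\[
d_j^2\,\frac{(y_j-x_j)^2}{y_j}\le\frac{\beta(y_j-x_j)^2}{2\max\{x_j,y_j\}}\le\beta(y_jt_j-y_j+x_j).
\]
The first inequality here is clear if $y_j\ge x_j$. Otherwise $d_j^2<1$ and $x_j\le e^{1/\beta}y_j\le2y_j$, so it follows from $\beta\ge4$. The second is Taylor's theorem for $r\ln r$. Let $D(z,x)=\sum_j(z_j\ln(z_j/x_j)-z_j+x_j)\ge0$ be the relative entropy. Bounding $f(y)$ from above and $f(z)$ from below by Lemma \ref{lem:model}, and adding the two displays, we get
\begin{equation}
\label{eq:step}
f(y)-f(z)\le\beta\sum_j(z_jt_j-y_j+x_j)=\beta\bigl(D(z,x)-D(z,y)\bigr).
\end{equation}
With $z=x$ this shows that $f(x^k)$ is nonincreasing. With $z=w$ and $D_k=D(w,x^k)$ it telescopes to
\begin{equation}
\label{eq:rate}
f(x^k)-f(w)\le\frac{\beta D_i}{k-i}\qquad(k>i\ge0).
\end{equation}

\emph{The entropy term.} By \eqref{eq:u}, $w_j/x_j^k\le\opt/\delta\le2m^{3/2}/\eps$, so $\ln(w_j/x^k_j)-1\le\frac32\Lambda$. Put $C=(3+\frac94\Lambda)\opt$. Then \eqref{eq:w} gives
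\[
D_k-C\le\ones\tp x^k-3\,\opt\le f(x^k)-f(w).
\]
Together with \eqref{eq:step}, this yields $(\beta+1)(D_{k+1}-C)\le\beta(D_k-C)$, and so $D_i-C\le e^{-i/(\beta+1)}\,\ones\tp x^0$. For $i=\lceil2(\beta+1)\Lambda/\eps\rceil\le3\beta\Lambda/\eps$ we obtain $D_i\le C+\opt\le9\Lambda\,\opt$. Now \eqref{eq:rate} gives $f(x^k)-f(w)\le\eps\,\opt$ for all $k\ge12\beta\Lambda/\eps$.
\end{proof}

\begin{remark}
\label{rem:pgs}
The statement in \cite{Bonifaci} has no bound on $x^0$, but some bound is necessary, since $f(x^k)\ge\ones\tp x^k\ge e^{-k/\beta}\,\ones\tp x^0$. The proof there omits the linear terms of $D(\bar x,x^0)$, where $\bar x$ minimizes $f$ on $\Om$. Omitting them gives a valid upper bound when $\ones\tp x^0\le\ones\tp\bar x$. Theorem \ref{thm:pgs} covers all such starting points, because $\ones\tp\bar x\le f(w)\le3\,\opt$.
\end{remark}

\subsection{The accelerated scheme}

Given $x^0\in\Om$ and $\beta>0$, put $\alpha_k=(k+1)/2$, $\tau_k=2/(k+3)$ and
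\[
\psi_k(z)=\frac\beta2\|z-x^0\|_2^2+\sum_{i=0}^k\alpha_i\,\ell_{x^i}(z).
\]
In Nesterov's scheme, $y^k$ minimizes $\ell_{x^k}(y)+\frac\beta2\|y-x^k\|_2^2$ over $\Om$, the point $z^k$ minimizes $\psi_k$ over $\Om$, and $x^{k+1}=\tau_kz^k+(1-\tau_k)y^k$.

\begin{theorem}
\label{thm:ags}
Let $\beta=16m^3/(\eps^3\|u\|_2)$ and $x^0=\max\{\delta\ones,|u|\}$. Then $y^k$ has relative error at most $\eps$ for every $k\ge6\,m^{7/4}\eps^{-2}$, and in particular for every $k\ge24\,m^2\eps^{-2}$.
\end{theorem}

\begin{proof}
By \eqref{eq:d} we have $2d_j(x^k)^2\le\beta\delta$, so Lemma \ref{lem:model} gives
\begin{equation}
\label{eq:descent}
f(y^k)\le\ell_{x^k}(y^k)+\tfrac\beta2\|y^k-x^k\|_2^2 .
\end{equation}
Let $S_k=\alpha_0+\dots+\alpha_k=(k+1)(k+2)/4$. We show by induction that $S_kf(y^k)\le\psi_k(z^k)$. For $k=-1$, with $y^{-1}=z^{-1}=x^0$, both sides vanish. For $k\ge0$, let $\tau=\tau_{k-1}=\alpha_k/S_k$ and $p=\tau z^k+(1-\tau)y^{k-1}\in\Om$. Then $p-x^k=\tau(z^k-z^{k-1})$ and $S_k\tau^2\le1$. Therefore
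\begin{align*}
\psi_k(z^k)&\ge\psi_{k-1}(z^{k-1})+\tfrac\beta2\|z^k-z^{k-1}\|_2^2+\alpha_k\ell_{x^k}(z^k)\\
&\ge S_k\bigl(\ell_{x^k}(p)+\tfrac\beta2\|p-x^k\|_2^2\bigr)\ \ge\ S_kf(y^k).
\end{align*}
The first inequality holds because $z^{k-1}$ minimizes the $\beta$-strongly convex function $\psi_{k-1}$ on $\Om$. The second uses the induction hypothesis and $f\ge\ell_{x^k}$. The third uses the definition of $y^k$ and \eqref{eq:descent}. Since every $\ell_{x^i}$ lies below $f$, we conclude that
\begin{equation}
\label{eq:acc}
f(y^k)-f(z)\le\frac{2\beta\|z-x^0\|_2^2}{(k+1)(k+2)}\qquad\text{for all }z\in\Om .
\end{equation}
Take $z=w$. The map $t\mapsto\max\{\delta,|t|\}$ is $1$-Lipschitz, so $\|w-x^0\|_2\le\|s^*-u\|_2\le\opt$. Hence $k^2\ge2\beta\,\opt/\eps$ suffices, and $2\beta\,\opt/\eps\le32\,m^{7/2}\eps^{-4}$ by \eqref{eq:u}.
\end{proof}

\begin{remark}
\label{rem:ags}
The starting point in \cite{Bonifaci} is $|u|$, which need not lie in $\Om$ as the scheme requires. Whenever it does, it equals our $x^0$.
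\end{remark}

\subsection{Longer steps}

So far we have used only the second bound in \eqref{eq:d}. The first one allows smaller values of $\beta$.

\begin{corollary}
Start from $x^0=\max\{\delta\ones,|u|\}$. The relative error is at most $\eps$
\begin{enumerate}
\item[(a)] for $k\ge144\,m^{3/2}\eps^{-2}\ln(m/\eps)$, in the primal scheme with $\beta=12m^{3/2}/\eps$;
\item[(b)] for $k\ge12\,(m/\eps)^{3/2}$, in the accelerated scheme with $\beta=72m^{5/2}/(\eps^2\|u\|_2)$.
\end{enumerate}
\end{corollary}

\begin{proof}
We have $\ones\tp x^0\le\frac32\sqrt m\,\|u\|_2$, so $x^0$ is admissible in Theorem \ref{thm:pgs}. By Theorem \ref{thm:equiv}(ii), $F=f(x^0)$ satisfies $F/\delta\le6m^{3/2}/\eps$.

(a) If $f(x^k)\le F$, then $2d_j(x^k)^2\le2F/\delta\le\beta$. So \eqref{eq:step} holds at $x^k$, and $f(x^{k+1})\le F$. By induction, the proof of Theorem \ref{thm:pgs} applies, and $k\ge12\beta\Lambda/\eps$ suffices.

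(b) We claim that $E(x^k)\le3F$ for all $k$. This is clear for $k=0$. Suppose it holds for $x^0,\dots,x^k$. Then $2d_j^2\le6F/\delta\le\beta\delta$ at these points, so \eqref{eq:acc} holds for this $k$. Taking $z=x^0$ gives $E(y^k)\le f(y^k)\le F$. Since $y^k\le3x^{k+1}$, Lemma \ref{lem:id} and the Cauchy--Schwarz inequality give
\[
E(x^{k+1})=\sum_jy^k_j\,d_j(y^k)\,d_j(x^{k+1})\le\sqrt{E(y^k)\cdot3E(x^{k+1})},
\]
which proves the claim. Hence \eqref{eq:acc} holds for all $k$. As before, $k^2\ge2\beta\,\opt/\eps$ suffices, and now $2\beta\,\opt/\eps\le144\,m^3\eps^{-3}$.
\end{proof}

\section{Conclusions}

The equivalence of basis pursuit and dissipation minimization follows from two facts: all solutions have the same inner product with the voltage vector, and $2|t|\le1+t^2$. The first fact also gives the gradient, the convexity and the smoothness of the potential, and with them the iteration bounds of both schemes. All of these bounds are polynomial in $1/\eps$. They do not explain the geometric convergence seen in the experiments of \cite{Bonifaci}.

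\begin{thebibliography}{99}

\bibitem{Bach}
F.~Bach, R.~Jenatton, J.~Mairal, and G.~Obozinski.
\newblock Optimization with sparsity-inducing penalties.
\newblock {\em Foundations and Trends in Machine Learning}, 4(1):1--106, 2012.

\bibitem{BBT}
H.~H. Bauschke, J.~Bolte, and M.~Teboulle.
\newblock A descent lemma beyond Lipschitz gradient continuity: First-order methods revisited and applications.
\newblock {\em Math. Oper. Res.}, 42(2):330--348, 2017.

\bibitem{Bonifaci}
V.~Bonifaci.
\newblock A Laplacian approach to $\ell_1$-norm minimization.
\newblock {\em Comput. Optim. Appl.}, 79:441--469, 2021. arXiv:1901.08836.

\bibitem{Elfving}
G.~Elfving.
\newblock Optimum allocation in linear regression theory.
\newblock {\em Ann. Math. Statist.}, 23(2):255--262, 1952.

\bibitem{EV}
A.~Ene and A.~Vladu.
\newblock Improved convergence for $\ell_1$ and $\ell_\infty$ regression via iteratively reweighted least squares.
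\newblock In {\em Proc. 36th Int. Conf. on Machine Learning}, pages 1794--1801, 2019. arXiv:1902.06391.

\bibitem{FCP}
E.~Facca, F.~Cardin, and M.~Putti.
\newblock Physarum dynamics and optimal transport for basis pursuit.
\newblock arXiv:1812.11782.

\bibitem{KKM}
A.~Karrenbauer, P.~Kolev, and K.~Mehlhorn.
\newblock Convergence of the non-uniform Physarum dynamics.
\newblock arXiv:1901.07231.

\bibitem{LFN}
H.~Lu, R.~M. Freund, and Yu.~Nesterov.
\newblock Relatively smooth convex optimization by first-order methods, and applications.
\newblock {\em SIAM J. Optim.}, 28(1):333--354, 2018.

\bibitem{Nesterov}
Yu.~Nesterov.
\newblock Smooth minimization of non-smooth functions.
\newblock {\em Math. Program.}, 103(1):127--152, 2005.

\bibitem{PP}
C.~Poon and G.~Peyr\'e.
\newblock Smooth bilevel programming for sparse regularization.
\newblock arXiv:2106.01429.

\bibitem{Richtarik}
P.~Richt\'arik.
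\newblock Simultaneously solving seven optimization problems in relative scale.
\newblock Preprint, Optimization Online, 2009.

\bibitem{SV}
D.~Straszak and N.~K. Vishnoi.
\newblock IRLS and slime mold: Equivalence and convergence.
\newblock arXiv:1601.02712.

\end{thebibliography}

\end{document}
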